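\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\operatorname{reg}}

\begin{document}
\title{Perfect Bayesian equilibria of dynamic games with asymmetric information: polynomial time in finite horizon, noncomputability in infinite horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider general-sum dynamic games in which players share a public history, hold a bounded amount of relevant private information, and may signal it through their actions. The class includes independent Markov types, correlated static types, and delayed information sharing. Known sequential decompositions of these games lead to fixed-point equations that need not have a solution. We ask whether some algorithm for perfect Bayesian equilibrium (PBE) always succeeds, and show that the answer depends on the horizon.

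For the finite horizon we give a backward-forward algorithm that computes an $\eps$-PBE of every game in the class. For fixed numbers of hidden states, types and actions, its running time is polynomial in the horizon and in $1/\eps$. The equilibrium is a finite automaton, its beliefs obey Bayes' rule exactly, and no player can gain more than $\eps$ in total after any history. No mixing or observability condition is needed.

For the discounted infinite horizon the method extends under a mixing condition. Without that condition it gives $\eps$-optimality in all but an arbitrarily small fraction of the periods. This exception cannot be removed: there is a two-player game with four hidden states in which no $\eps$-PBE is computable, for a fixed $\eps>0$. For independent Markov types, too, no algorithm finds an $\eps$-PBE of every game.
\end{abstract}

\section{Introduction}
Many engineered and economic systems are operated by strategic agents who act repeatedly and know things that the others do not. A generator that bids into an electricity market knows its fuel cost. A transmitter that shares a band with its rivals knows its channel. A firm that invests in a joint project knows what the project is worth to it. In each case today's action changes what the others believe tomorrow.

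With symmetric information, such interactions are modeled as stochastic games~\cite{Sh}, and a finite-horizon game is solved by backward induction. With asymmetric information, the usual solution concepts are perfect Bayesian equilibrium (PBE) and sequential equilibrium~\cite{FT,KW}. They require strategies to be optimal given beliefs, and beliefs to follow from strategies. The first condition runs backward in time and the second runs forward, so together they couple exponentially many histories.

Vasal, Sinha and Anastasopoulos~\cite{VSA} pointed to the lack of a universal algorithm that separates the two conditions over time. They proposed a backward-forward methodology for \emph{structured} PBE (SPBE), in which play depends on the public history only through a common belief. A parallel theory was developed in~\cite{OTT,TOT}. Each backward step in these works is a fixed-point equation, posed at every belief. Two obstacles remain. The equation may have no solution~\cite{Teams,TST}. When it has one, the solution can be discontinuous in the belief, and we know of no bound on the work needed to approximate it.

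\subsection{Contributions}
In this paper we show that a universal algorithm for approximate PBE exists, and is efficient, in the finite horizon, and that none exists in the infinite horizon. An $\eps$-PBE has consistent beliefs and allows no player to gain more than $\eps$ after any history.

For the finite horizon, Theorem~\ref{thm:main} computes an $\eps$-PBE in time $(L/\eps)^{O(D)}$. Here $L$ is the length of the description of the game, and $D$ depends only on the numbers of hidden states, types and actions. In particular, $D$ does not depend on the horizon or on the number of public states. The players need only $O(D\log(L/\eps))$ bits of public memory. To our knowledge this is the first polynomial-time approximation scheme for general-sum dynamic games with persistent private information and signaling. Theorem~\ref{thm:conv} is a converse: the recursion also recovers the payoffs of the other equilibria. Under standard complexity assumptions, the running time cannot be made polynomial in $D$ or in $\log(1/\eps)$.

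For the discounted infinite horizon, Theorem~\ref{thm:mix} gives a time-invariant finite automaton in polynomial time under a mixing condition. Theorem~\ref{thm:blocks} drops the condition and gives $\eps$-optimality outside an arbitrarily small fraction of the periods. Theorem~\ref{thm:imp} shows that optimality in all periods is out of reach of any algorithm, even in the model of~\cite{VSA}. This holds although $\eps$-PBE always exist, and although discounting makes $\eps$-Nash equilibria easy to compute by truncation.

\subsection{Relevant Literature}
Nayyar et al.~\cite{NGLB} give a backward recursion for games whose common beliefs do not depend on strategies, which excludes signaling. For information structures of that kind, Liu and Zhang~\cite{LZ} give quasi-polynomial algorithms under an observability assumption. Their state spaces may be large, and in general-sum games they compute correlated or coarse correlated equilibria. Sang and Maheshwari~\cite{SM} approximate Nash equilibria by finite windows, assuming strategy-independent beliefs and filter stability. Tang, Subramanian and Teneketzis~\cite{TST} ask for a strategy-dependent compression of information that guarantees existence or preserves equilibria, and leave efficient computation open. Theorems~\ref{thm:main} and~\ref{thm:conv} address both points for approximate equilibria.

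Several of our tools are borrowed. Continuation payoffs as a state variable come from Abreu, Pearce and Stacchetti~\cite{APS}; see~\cite{CK} for hidden states. Approximate sets of such payoffs have been computed for repeated and stochastic games~\cite{BC,MI,GM}, and for principal-agent problems in which private information is revealed after every period~\cite{GMMR}. Beliefs are paired with type-by-type values in the decomposition of zero-sum games~\cite{BJB}. Trembles are due to Selten~\cite{Sel}, and Hilbert's projective metric is a standard tool in filtering~\cite{Bir,AZ}. What we add is a grid of polynomial size on which strategy-dependent beliefs can be followed along \emph{every} history, together with a recursion on that grid which is never empty.

Undecidability is known for infinite-horizon partially observed control~\cite{MHC}, but approximate discounted control is computable. In repeated games, particular computable strategies may lack computable best responses~\cite{NZ,DS}. Theorem~\ref{thm:imp} is different in that it concerns all approximate equilibria of a discounted game. Its proof uses counter machines~\cite{Min}, an amplification gadget of Gimbert and Oualhadj~\cite{GO}, and a backward chain of best responses similar in spirit to that of Levy~\cite{Levy}.

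\subsection{Notation}
Capital letters denote random variables and small letters their values. Superscripts index players, $-i$ stands for the players other than $i$, and $z_{1:t}=(z_1,\dots,z_t)$. The set of distributions on a finite set $\cS$ is $\Delta(\cS)$. Distributions are row vectors, and inequalities between vectors or matrices are entrywise. Logarithms are natural.

Section~\ref{sec:model} states the model and Section~\ref{sec:motiv} motivates the state variable. Sections~\ref{sec:fh} and~\ref{sec:ih} treat the finite and the infinite horizon. Section~\ref{sec:imp} contains the impossibility result and Section~\ref{sec:ex} an example. Proofs are in the appendices.

\section{Model and Preliminaries}\label{sec:model}
There are $N$ players. At time $t$ the system has a public state $Z_t\in\cZ$ and a hidden state $S_t\in\cS$. Player $i$ observes $Z_t$ and its type $X^i_t=\xi^i(S_t)\in\cX^i$, where $\xi^i$ is a given map. The players then choose actions $A^i_t\in\cA^i$ simultaneously. Player $i$ receives an unobserved reward $R^i_t(Z_t,S_t,A_t)\in[0,1]$, and
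\[
(Z_{t+1},S_{t+1})\sim Q_t(\cdot,\cdot\mid Z_t,S_t,A_t).
\]
The state $Z_1=z_1$ is fixed, $S_1\sim Q_0$, and all sets are finite. Rewards are discounted by $\delta$. In the finite horizon, $t\le T$, $\delta\in(0,1]$, and we put $B=T$. In the infinite horizon, $\delta\in(0,1)$, the data do not depend on $t$, and we put $B=\lceil 1/(1-\delta)\rceil$. Every reward-to-go lies in $[0,B]$.

The common history is $h^c_t=z_{1:t}$, and player $i$'s history is $h^i_t=(z_{1:t},x^i_{1:t},a^i_{1:t-1})$. A strategy $g^i$ maps these histories to $\Delta(\cA^i)$. We consider only histories that have positive probability under fully mixed strategies.

A \emph{prescription} is a tuple $\gamma$ of maps $\gamma^i:\cX^i\to\Delta(\cA^i)$. We write $\gamma(a|s)=\prod_i\gamma^i(a^i|\xi^i(s))$, and define $\gamma^{-i}(a^{-i}|s)$ likewise. A \emph{common-information (CI) profile} $\beta$ assigns a prescription $\beta[h]$ to each common history $h$. A prescription or profile has \emph{floor} $\eta$ if all its action probabilities are at least $\eta$. We assume throughout that the current type summarizes a player's private information, as in the sufficient-information approach of~\cite{TOT}.

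\emph{Assumption (A1):} For every fully mixed CI profile $\beta$ and all $i,t,h^i_t,s$,
\[
\mP^\beta(S_t=s\mid h^i_t)=\mP^\beta(S_t=s\mid h^c_t,x^i_t).
\]
This covers the following models, in all of which beliefs may depend on strategies.
\begin{enumerate}
\item \emph{Independent Markov types}~\cite{VSA}. Here $S_t=(X^1_t,\dots,X^N_t)$ and $Z_{t+1}=A_t$. The initial types are independent, and each type evolves by its own kernel $Q^i_t(x'|x,a)$. The players' type histories are independent given the actions~\cite[Claim~1]{VSA}, which gives (A1).
\item \emph{Correlated static types.} Types are constant with an arbitrary joint prior, and actions are public. The hidden state may also have a Markov component that is observed through public signals.
\item \emph{Delayed sharing.} All observations and actions become public after a fixed delay. The type is the player's unshared data, and the hidden state consists of the types and the system state.
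\end{enumerate}
In the last two models $(h^c_t,x^i_t)$ determines $h^i_t$. Hence (A1) is immediate, and every profile is a CI profile.

\subsection{Preliminaries}
An assessment is a strategy profile $g$ with a system of beliefs. It is \emph{consistent} if it is a pointwise limit of fully mixed profiles with their Bayesian beliefs~\cite{KW}. Given an assessment, the reward-to-go of player $i$ under a strategy $\tilde g^i$ is
\[
W^{i,\tilde g^i}(h^i_t)=\E^{\tilde g^i,g^{-i}}\Big\{\sum_{n\ge t}\delta^{n-t}R^i_n(Z_n,S_n,A_n)\,\Big|\,h^i_t\Big\}.
\]
\begin{definition}[$\eps$-PBE]
A consistent assessment is an $\eps$-PBE if
\begin{equation}\label{eq:pbe}
W^{i,\tilde g^i}(h^i_t)\le W^{i,g^i}(h^i_t)+\eps
\end{equation}
for all $i,t,h^i_t$ and all strategies $\tilde g^i$.
\end{definition}

Deviations may use the entire private history, and rewards are not divided by the horizon. Our algorithms output fully mixed profiles. Bayes' rule then determines all beliefs, so we call the profile itself an $\eps$-PBE (compare~\cite{MR}).

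The input lists $\delta$, the kernels and the rewards as rational numbers, period by period in the finite horizon. We denote its length by $L$, and the least positive entry of $Q_0$ and the kernels by $q$. Thus $\log(1/q)\le L$, and $T\le L$ in the finite horizon. We take $1/\eps$ to be a positive integer and put
\[
D=|\cS|+\sum_i|\cX^i||\cA^i|,\qquad \bar A=\max_i|\cA^i|,\qquad \eta_0=\frac{\eps}{8\bar AB^2}.
\]

\section{Motivation for promise-based equilibria}\label{sec:motiv}
For a prescription $\gamma$ and public states $z,z'$, define the \emph{update matrix}
\[
M_t[z,\gamma,z'](s,s')=\sum_a\gamma(a|s)Q_t(z',s'|z,s,a).
\]
Under a fully mixed CI profile $\beta$, the common belief $\mu[h]=\mP^\beta(S_t\in\cdot\mid h)$ at $h=z_{1:t}$ satisfies
\[
\mu[h,z']\ \propto\ \mu[h]\,M_t[z_t,\beta[h],z'].
\]
A type $x$ of player $i$ is \emph{possible} under a belief $\pi$ if $\pi(\xi^i=x)>0$. We then write $\pi(\cdot|x)$ for the conditional belief.

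An SPBE makes continuation payoffs a function of the belief. This is what can fail, since two histories with the same belief may need different continuations (Section~\ref{sec:ex}). We therefore keep the continuation payoffs in the state. A \emph{promise} is a vector $v=(v^i(x))_{i,x}$ with entries in $[0,B]$. Given $z,\pi,\gamma$ and next-period promises $(w_{z'})$, the value of action $b$ to a possible type $x$ of player $i$ is
\begin{equation}\label{eq:J}
J^i(x,b)=\E\{R^i_t(z,S,A)\}+\sum_{z'}\delta\,\E\big\{\mathbf 1(Z'=z')\,w^i_{z'}(\xi^i(S'))\big\}.
\end{equation}
Here $(S,A,Z',S')$ has the law $\pi(s|x)\mathbf 1(a^i=b)\gamma^{-i}(a^{-i}|s)Q_t(z',s'|z,s,a)$.

\begin{lemma}\label{lem:ver}
Let $\beta$ be a fully mixed CI profile. Attach a promise $v[h]$ to each common history, equal to zero at time $T+1$ in the finite horizon. For $h=z_{1:t}$, let $J^i[h]$ be \eqref{eq:J} evaluated at $z_t,\mu[h],\beta[h]$ and $w_{z'}=v[h,z']$.

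(a) Suppose that for all $h,i$ and possible $x$,
\[
\max_bJ^i[h](x,b)-e\ \le\ v^i[h](x)\ \le\ \sum_b\beta^i[h](b|x)J^i[h](x,b)+e .
\]
Then $\beta$ is a $2Be$-PBE, and $|W^{i,\beta^i}(h^i_t)-v^i[h^c_t](x^i_t)|\le Be$ at every history.

(b) $W^{i,\beta^i}(h^i_t)$ is a function $V^{\beta,i}[h^c_t](x^i_t)$ of the common history and the current type. If $J^{\beta,i}[h]$ denotes $J^i[h]$ for $v=V^\beta$, then $V^{\beta,i}[h](x)=\sum_b\beta^i[h](b|x)J^{\beta,i}[h](x,b)$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:lem}.\end{IEEEproof}

The \emph{one-step regret} $\reg(\beta)$ is the supremum of $J^{\beta,i}[h](x,b)-V^{\beta,i}[h](x)$ over all $h,i,b$ and possible $x$.

\begin{lemma}\label{lem:ex}
In either horizon, for every $\eta\in(0,\eta_0]$ there is a CI profile with floor $\eta$ and $\reg(\beta)\le\eps/(8B)$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:lem}.\end{IEEEproof}

By Lemmas~\ref{lem:ver} and~\ref{lem:ex}, every game has an $\eps$-PBE. This profile, however, may use a different belief and promise at each history, and we need to round them.

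A uniform grid on the simplex will not do. Suppose signals multiply the odds of a hidden bit by $4$ or by $1/4$. Then $T/2$ signals of one kind bring the belief within $2^{-T}$ of a vertex, and $T/2$ signals of the other kind bring it back. A uniform grid that follows this history has exponentially many points. We measure errors instead in Hilbert's projective metric. For nonzero vectors $u,u'\ge0$ with the same support, let
\[
d(u,u')=\log\max_{s,s'}\frac{u(s)u'(s')}{u'(s)u(s')},
\]
where $s,s'$ range over the support. If the supports differ, $d=\infty$. This quantity ignores normalization and satisfies the triangle inequality.

\begin{lemma}\label{lem:hil}
Let $d(u,u')<\infty$, and let $M\ge0$ be a matrix with $uM\ne0$.

(a) $d(uM,u'M)\le d(u,u')$. In particular, conditioning does not increase $d$.

(b) If $e^{-\alpha}M\le M'\le e^{\alpha}M$, then $d(uM,uM')\le2\alpha$.

(c) If $u,u'$ are distributions, then $u\ge e^{-d(u,u')}u'$, and their total variation distance is at most $d(u,u')$.

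(d) If the positive entries of $M$ fill a rectangle $U\times U'$ and lie in $[p,1]$, then $d(uM,u'M)\le(1-p)\,d(u,u')$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:lem}.\end{IEEEproof}

Thus Bayesian updating never amplifies an error in $d$, however unlikely the observation. A floor on the strategies also keeps log-likelihood ratios within a range linear in $T$. Together these facts make a logarithmic grid of polynomial size sufficient.

\section{A Methodology for $\eps$-PBE computation in finite horizon}\label{sec:fh}
Fix $\eta\le\eta_0$ with $1/\eta$ an integer. In this section let $\ell=T+1$ and $\Lambda=T$. Define
\begin{equation}\label{eq:par}
\theta=q\Big(\frac\eta2\Big)^N,\quad
\frac1\kappa=\Big\lceil\frac{8(4N+5)B^2\Lambda}{\eps}\Big\rceil,\quad
\lambda=1+\kappa,\quad
K=\lceil\log_\lambda\theta^{-\ell}\rceil,\quad
\rho=\frac{\eps}{4B}.
\end{equation}
A distribution is \emph{on the grid} if it is proportional to a vector with entries in $\{0,1,\lambda^{-1},\dots,\lambda^{-K}\}$. Let $p$ be a distribution whose positive entries are at least $\theta^\ell$. Its \emph{rounding} $\hat p$ is obtained by lowering each positive entry to the nearest power of $\lambda$ and normalizing. It is on the grid, and
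\begin{equation}\label{eq:round}
d(p,\hat p)\le\log\lambda\le\kappa,\qquad \lambda^{-1}p\le\hat p\le\lambda p.
\end{equation}

A \emph{node} is a triple $(z,\pi,v)$, where $z\in\cZ$, $\pi\in\Delta(\cS)$ is on the grid, and $v$ is a promise whose entries are multiples of $\kappa$. Let $\widehat J$ be \eqref{eq:J} with each term of the sum over $z'$ rounded down to a multiple of $\kappa/|\cZ|$. Then $|\widehat J-J|\le\kappa$.

\begin{definition}\label{def:supp}
A set $\cE$ of nodes \emph{supports} $(z,\pi,v)$ at time $t$ if there are
\begin{itemize}
\item a prescription $\gamma$ with floor $\eta/2$, with every $\gamma^i(\cdot|x)$ on the grid, and
\item a successor $(z',\pi_{z'},w_{z'})\in\cE$ for every $z'$ with $\pi M_t[z,\gamma,z']\ne0$,
\end{itemize}
such that, for all these $z'$, all $i$, and all $x$ possible under $\pi$,
\begin{gather}
d\big(\pi M_t[z,\gamma,z'],\,\pi_{z'}\big)\le(2N+2)\log\lambda,\label{eq:C1}\\
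\max_b\widehat J^i(x,b)-\rho\ \le\ v^i(x)\ \le\ \sum_b\gamma^i(b|x)\widehat J^i(x,b)+\rho.\label{eq:C2}
\end{gather}
The prescription and the successors form a \emph{witness}. The remaining $z'$ contribute zero to \eqref{eq:J}.
\end{definition}

\subsection{Backward Recursion}
\begin{enumerate}
\item Let $\cE_{T+1}$ be the set of all nodes with $v=0$.
\item For $t=T,\dots,1$, let $\cE_t$ be the set of nodes supported by $\cE_{t+1}$ at time $t$. Store one witness for each of them.
\end{enumerate}
A \emph{root} is a node of $\cE_1$ of the form $(z_1,\widehat Q_0,v)$.

\subsection{Forward Recursion}
\begin{enumerate}
\item Start at a root.
\item At time $t$, player $i$ draws its action from $\gamma^i(\cdot|x^i_t)$, where $\gamma$ is the prescription stored at the current node. On observing $z_{t+1}$, all players move to the stored successor for $z_{t+1}$.
\end{enumerate}
This automaton defines a fully mixed CI profile $\beta^*$. The beliefs of the assessment are the exact Bayesian beliefs under $\beta^*$. The vector $\pi$ in a node is only a label that approximates them. Our main result is the following.

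\begin{theorem}\label{thm:main}
For every finite-horizon game, a root exists, and the profile $\beta^*$ generated from any root is an $\eps$-PBE. At every history, each player's reward-to-go is within $\eps/2$ of its current promise. The backward recursion can be carried out deterministically in time $(L\log(1/\eta)/\eps)^{O(D)}$. With $\eta=\eta_0$ the time is $(L/\eps)^{O(D)}$, and a node occupies $O(D\log(L/\eps))$ bits.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:main}.\end{IEEEproof}

\begin{theorem}[Converse]\label{thm:conv}
Let $\beta$ be any CI profile with floor $\eta$ and $\reg(\beta)\le\eps/(8B)$. Then some root generates an $\eps$-PBE $\beta^*$ with
\[
|V^{\beta^*,i}[z_1](x)-V^{\beta,i}[z_1](x)|\le\eps/2+\kappa<\eps
\]
for every player $i$ and every possible initial type $x$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:main}.\end{IEEEproof}

By scanning the roots, one can therefore approximately maximize welfare, or any Lipschitz function of the payoffs, over these profiles. Consider also a sequential equilibrium whose approximating fully mixed profiles are CI profiles. This is every sequential equilibrium in models 2 and 3. The one-step regret tends to zero along the approximating sequence, so the equilibrium payoffs are recovered within $\eps$ for all small $\eta$. The running time is polynomial in $\log(1/\eta)$, but we do not bound the $\eta$ that a given equilibrium requires.

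\subsection{Discussion}
\emph{Remark 1:} The algorithm solves no fixed-point equation. It tests finitely many inequalities, and it keeps every promise that passes the test. A fixed-point theorem is used only in Lemma~\ref{lem:ex}, to prove that some promise survives. As in~\cite{VSA}, a deviating player does not change the prescription with which beliefs are updated.

\emph{Remark 2:} The running time cannot be polynomial in $D$ unless $\mathrm P=\mathrm{PSPACE}$. The payoffs of an automaton can be evaluated in time polynomial in its size, so the reduction of~\cite{PT} applies. Take a quantified Boolean formula with $k$ clauses, and let players 1 and 2 publicly set the existential and universal variables. A third player has one action. Its type is a uniformly drawn clause and a flag that records whether the clause has been satisfied. At the end player 1 receives the flag, and player 2 receives its complement. The value is $1$ if the formula is true and at most $1-1/k$ otherwise. The payoff of a $1/(3k)$-PBE distinguishes the two cases.

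\emph{Remark 3:} For fixed $D$, the running time cannot be polynomial in $L$ and $\log(1/\eps)$ unless $\mathrm P=\mathrm{NP}$. Take positive integers $c_1,\dots,c_n$ with sum $C$, and let player 1 choose bits $a_1,\dots,a_n$. Player 2 has one action, and its type consists of two independent copies of a three-state chain. Each copy starts undecided. If still undecided at time $t$, it is fixed at $a_t$ with probability $c_t/(c_t+\dots+c_n)$. Player 1 finally receives $1$ if the copies differ, which has probability $2p(1-p)$ with $p=\sum_ta_tc_t/C$. The optimum is $1/2$ if the integers can be split into two parts of equal sum, and at most $1/2-1/(2C^2)$ otherwise.

\section{A Methodology for $\eps$-PBE computation in infinite horizon}\label{sec:ih}
Over an infinite horizon the rounding errors in \eqref{eq:C1} could add up without bound. They stay bounded if the common belief forgets its past. The following condition is a form of Kaijser's subrectangularity~\cite{Kai}.

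\emph{Assumption (A2):} There is an $m\ge1$ such that, for all public states $z_0,\dots,z_m$, the positive entries of $M[z_0,\gamma,z_1]\cdots M[z_{m-1},\gamma,z_m]$ fill a possibly empty rectangle $U\times U'$.

Here $\gamma$ is fully mixed. The pattern of positive entries does not depend on which fully mixed prescriptions are used in the factors. With independent Markov types, (A2) holds with $m=1$ whenever the kernels $Q^i$ are positive, and hence on an open dense set of games.

Use the parameters \eqref{eq:par} with $\ell=m$ and $\Lambda=m\theta^{-m}$. Start with the set of all nodes, and repeatedly delete the nodes that the current set does not support. Let $\cE$ be the set at which this stops, and store a witness within $\cE$ for each of its nodes. Roots and the forward recursion are defined as before, with $\cE$ in place of every $\cE_t$.

\begin{theorem}\label{thm:mix}
Under (A2), a root exists, and every root generates a time-invariant finite automaton that is an $\eps$-PBE of the infinite-horizon game. The conclusion of Theorem~\ref{thm:conv} also holds. With $\eta=\eta_0$ the running time is $(LB/(q\eps))^{O(mND)}$.
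\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:ih}.\end{IEEEproof}

Without (A2), the players can restart the finite-horizon algorithm from the exact belief at regular intervals. Let $\tau=\lceil B\log(2B/\eps)\rceil$.

\begin{theorem}\label{thm:blocks}
Consider any infinite-horizon game, and divide time into blocks of length $T>\tau$. There is a fully mixed CI profile that satisfies \eqref{eq:pbe} at every history in the first $T-\tau$ periods of every block. Its prescription at a common history of length $t$ can be computed in time $(tTL/\eps)^{O(D)}$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:ih}.\end{IEEEproof}

This profile is in particular an $\eps$-Nash equilibrium. The fraction $\tau/T$ of exceptional periods can be made as small as desired.

\section{An Impossibility Result for the Infinite Horizon}\label{sec:imp}
The exceptional periods of Theorem~\ref{thm:blocks} cannot be eliminated by any algorithm, whatever its running time.

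\begin{theorem}\label{thm:imp}
Fix a rational $\delta\in(0,1)$ and let $0<\eps\le\delta/200$.

(a) There is a two-player infinite-horizon game, with a static hidden state taking four values and with no private information, that has no computable $\eps$-PBE. More precisely, for no $\eps$-PBE can the action probabilities be computed from the history to within $1/5$.

(b) Consider three-player infinite-horizon games with independent Markov types, as in~\cite{VSA}. There are fixed type and action sets for which no algorithm, given the game, always returns the first-period action probabilities of some $\eps$-PBE to within $1/5$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:imp}.\end{IEEEproof}

The proof uses consistency only to conclude that an action reveals nothing that its player does not know. The belief update of~\cite{VSA} has this property in the games of part (b). Since bounded solutions of the infinite-horizon fixed-point equation of~\cite{VSA} generate PBE, no modification of that equation can be both always solvable and approximable by an algorithm at the prior, as long as it still generates PBE.

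The idea is that discounting damps the effect of the distant future on payoffs, but not its effect on behavior. We build a game in which a player should concede today exactly when the opponent will not concede tomorrow. Each link in this chain involves a payoff difference of order $\delta$ in current value. An event arbitrarily far ahead therefore determines today's action, and the belief dynamics make that event the outcome of a computation.

\section{A Concrete Example}\label{sec:ex}
The following two-period constant-sum game, adapted from the counterexamples of~\cite{Teams,TST}, shows the role of the promise. We leave the rewards unnormalized.

Player 1 has a uniform type $x\in\{-1,1\}$ and publicly chooses $a\in\{-1,1\}$ in period 1. She earns $c\in(0,1/3)$ if $a=1$, and her type becomes $x'=xa$. In period 2, player 2 chooses $\mathsf U$ or $\mathsf D$. Player 1 then earns $2$ at $(x'=1,\mathsf U)$, earns $1$ at $(x'=-1,\mathsf D)$, and earns $0$ otherwise.

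Player 2 is indifferent exactly when his belief in $x'=1$ is $1/3$. This is his belief after both actions exactly when each type of player 1 plays $a=x$ with probability $1/3$. Let $y_a$ be his probability of $\mathsf U$ after $a$. Both types of player 1 are indifferent exactly when
\[
c+2y_1=1-y_{-1},\qquad c+1-y_1=2y_{-1},
\]
that is, when $y_a=1/3-ac$. These fully mixed strategies form an equilibrium. It is the only one, because equilibrium strategies of a constant-sum game are interchangeable.

The two histories lead to the same belief and to different play, so no SPBE exists. In our recursion they lead to different nodes. The promises to the types $x'=1$ and $x'=-1$ after action $a$ are approximately $2/3-2ac$ and $2/3+ac$, and they tell player 2 how to break his indifference.

\section{Conclusion}
In this paper we showed that a rounded belief and a rounded promise form a sufficient state for approximate PBE in finite-horizon games with signaling. This gives an algorithm that always succeeds and is polynomial in the horizon. The algorithm extends to mixing games with infinite horizon, and no algorithm covers all discounted games.

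The exponent $O(D)$ is large, so a practical implementation would need to explore only part of the grid. The output has small incentives to deviate, but it need not be close to an exact equilibrium. Assumption (A1) excludes general private monitoring. We also leave open the infinite-horizon problem with static types in which only actions are observed, which is settled by neither Theorem~\ref{thm:mix} nor Theorem~\ref{thm:imp}.

\appendices
\section{Proofs of Lemmas~\ref{lem:ver}--\ref{lem:hil}}\label{app:lem}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:ver}]
Let player $i$ use any strategy $g^i$ from $h^i_t$ on. Consider Bayes' formula for the law of $S_n$ given a later history $h^i_n$. The probabilities of player $i$'s own actions depend only on $h^i_n$, so they cancel. This law is therefore the same as under $\beta$, and by (A1) it is $\mu[h^c_n](\cdot|x^i_n)$. Given $h^i_n$, the action $A^i_n$ is independent of $S_n$, and the others use the prescription $\beta[h^c_n]$. Hence
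\begin{equation}\label{eq:mdp}
\E\big\{R^i_n+\delta v^i[H^c_{n+1}](X^i_{n+1})\mid H^i_n,A^i_n\big\}=J^i[H^c_n](X^i_n,A^i_n).
\end{equation}
The promises are bounded, and vanish at $T+1$ in the finite horizon. Summing \eqref{eq:mdp} with weights $\delta^{n-t}$ gives
\[
W^{i,g^i}(h^i_t)-v^i[h^c_t](x^i_t)=\sum_{n\ge t}\delta^{n-t}\,\E\big\{J^i[H^c_n](X^i_n,A^i_n)-v^i[H^c_n](X^i_n)\mid h^i_t\big\}.
\]
Each expectation is at most $e$. For $g^i=\beta^i$ it is also at least $-e$. The weights sum to at most $B$, which proves (a).

Under $\beta$, the future depends on the past only through $(h^c_t,S_t)$. With (A1), this gives the first statement of (b). The second follows from \eqref{eq:mdp} with $v=V^\beta$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:ex}]
Let $\Delta^i_\eta=\{p\in\Delta(\cA^i):p\ge\eta\}$. The CI profiles with floor $\eta$ form a finite or countable product of such sets. This product is convex, and compact in the product topology. The histories and possible types are the same for all its elements.

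Each map $\beta\mapsto J^{\beta,i}[h](x,b)$ is continuous. Indeed, the contribution of finitely many periods is a rational function of finitely many coordinates with a positive denominator, and the remaining contribution is uniformly small.

For each possible $x$, replace $\beta^i[h](\cdot|x)$ by the Euclidean projection of $\beta^i[h](\cdot|x)+J^{\beta,i}[h](x,\cdot)$ onto $\Delta^i_\eta$. Leave the other components unchanged. This continuous map has a fixed point $\beta$ by the Schauder--Tychonoff theorem. At the fixed point, $\beta^i[h](\cdot|x)$ maximizes $p\mapsto\sum_bp(b)J^{\beta,i}[h](x,b)$ over $\Delta^i_\eta$. Compare it with the distribution that gives probability $\eta$ to every action except a best one. Since $J^\beta\in[0,B]$, we get $\reg(\beta)\le\bar A\eta B\le\eps/(8B)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:hil}]
Let $c$ and $C$ be the least and largest values of $u(s)/u'(s)$ on the support, so that $d(u,u')=\log(C/c)$. The inequalities $cu'\le u\le Cu'$ survive multiplication by $M$, which gives (a). Conditioning is multiplication by a diagonal zero-one matrix. In (b), the ratios of the entries of $uM'$ and $uM$ lie in $[e^{-\alpha},e^\alpha]$. In (c), $C\ge1$, so $c\ge e^{-d}$, and the total variation distance is at most $1-e^{-d}\le d$.

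For (d), restrict $M$ to the columns in $U'$ and the rows in $U$ on which $u$ is positive. Birkhoff's theorem~\cite{Bir} states that a positive matrix contracts $d$ by the factor $(1-\sqrt\phi)/(1+\sqrt\phi)$, where $\phi$ is the least cross ratio $M(s,y)M(s',y')/(M(s,y')M(s',y))$. Here $\phi\ge p^2$, so the factor is at most $1-p$.
\end{IEEEproof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:conv}}\label{app:main}
We isolate two properties, so that the argument can be reused in the infinite horizon. Consider a CI profile with floor $\eta/2$ and a common history. Let $M_1,M_2,\dots$ be the update matrices along the history, and let $\mu_1=Q_0,\mu_2,\dots$ be the common beliefs.
\begin{itemize}
\item[(P1)] Every positive entry of every $\mu_t$ is at least $\theta^\ell$.
\item[(P2)] If $d(\mu_1,\pi_1)\le\zeta$ and $d(\pi_nM_n,\pi_{n+1})\le\zeta$ for all $n<t$, then $d(\mu_t,\pi_t)\le\Lambda\zeta$ at every decision time $t$.
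\end{itemize}
The positive entries of $Q_0$ and of each $M_n$ are at least $\theta$, and the row sums of $M_n$ are at most $1$. So the positive entries of $\mu_t$ are at least $\theta^t$, which gives (P1) with $\ell=T+1$. Lemma~\ref{lem:hil}(a) and the triangle inequality give $d(\mu_t,\pi_t)\le t\zeta$, which is (P2) with $\Lambda=T$.

We will also use the following consequence of \eqref{eq:par}:
\begin{equation}\label{eq:kappa}
(4N+5)B\Lambda\kappa\le\eps/(8B).
\end{equation}

\begin{claim}\label{cl:sound}
Every root generates an $\eps$-PBE whose rewards-to-go are within $\eps/2$ of the promises.
\end{claim}
\begin{IEEEproof}
Let $(z_t,\pi_t,v_t)$ be the nodes visited along a common history. By \eqref{eq:C1} and induction, $\pi_t$ and $\mu_t$ have the same support. So every public state that can occur has a stored successor, and $\beta^*$ is well defined.

By \eqref{eq:round}, \eqref{eq:C1} and (P2), we have $d(\mu_t,\pi_t)\le(2N+2)\Lambda\kappa$. By Lemma~\ref{lem:hil}(a) and (c), the total variation distance between $\mu_t(\cdot|x)$ and $\pi_t(\cdot|x)$ obeys the same bound, for every possible $x$.

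Let $v[h]$ be the promise at the node reached after $h$. The quantity $J^i[h]$ of Lemma~\ref{lem:ver} and the quantity $\widehat J^i$ of the witness use the same prescription and the same next-period promises. The random variable $R^i_t+\delta w^i$ averaged in \eqref{eq:J} lies in $[0,2B]$. Hence
\[
|J^i[h](x,b)-\widehat J^i(x,b)|\le2B(2N+2)\Lambda\kappa+\kappa\le\eps/(8B)
\]
by \eqref{eq:kappa}. With \eqref{eq:C2}, the hypothesis of Lemma~\ref{lem:ver}(a) holds for $e=\rho+\eps/(8B)\le\eps/(2B)$.
\end{IEEEproof}

\begin{claim}\label{cl:comp}
Let $\beta$ have floor $\eta$ and $\reg(\beta)\le\eps/(8B)$. For each common history $h=z_{1:t}$, let $\nu[h]=(z_t,\widehat{\mu[h]},v[h])$, where $v[h]$ is $V^\beta[h]$ rounded down to multiples of $\kappa$. Set $v[h]$ to zero for impossible types and at time $T+1$. Then, at every decision time, the nodes $\nu[h,z']$ support $\nu[h]$.
\end{claim}
\begin{IEEEproof}
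The beliefs can be rounded by (P1). Let $\gamma$ be the componentwise rounding of $\beta[h]$, which is defined because $\eta\ge\theta^\ell$. It has floor $\eta/\lambda\ge\eta/2$.

Write $\pi=\widehat{\mu[h]}$, $M=M_t[z_t,\beta[h],z']$ and $M'=M_t[z_t,\gamma,z']$. By \eqref{eq:round}, $\lambda^{-N}M\le M'\le\lambda^NM$. So $\pi M'\ne0$ exactly when $z'$ can follow $h$. In that case Lemma~\ref{lem:hil}(a) and (b) give
\begin{align*}
d\big(\pi M',\widehat{\mu[h,z']}\big)
&\le d(\pi M',\mu[h]M')+d(\mu[h]M',\mu[h]M)+d\big(\mu[h,z'],\widehat{\mu[h,z']}\big)\\
&\le(1+2N+1)\log\lambda.
\end{align*}
This is \eqref{eq:C1}.

Now fix $i$ and a possible $x$. By Lemma~\ref{lem:hil}(a) and (c), $\pi(\cdot|x)\ge\lambda^{-1}\mu[h](\cdot|x)$. Thus the law of $(S,A^{-i})$ used in $\widehat J^i$ is at least $\lambda^{-N}$ times the law used in $J^{\beta,i}[h]$. The total variation distance between these laws is at most $N\kappa$. Rounding the promises and rounding the terms of \eqref{eq:J} cost at most $\kappa$ each. Therefore
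\[
|\widehat J^i(x,b)-J^{\beta,i}[h](x,b)|\le2BN\kappa+2\kappa .
\]
Also, $\gamma^i(\cdot|x)$ is within $\kappa$ of $\beta^i[h](\cdot|x)$ in total variation, and $J^\beta\in[0,B]$. Using Lemma~\ref{lem:ver}(b) and $v\le V^\beta\le v+\kappa$, we obtain
\begin{align*}
\max_b\widehat J^i(x,b)&\le v^i[h](x)+\reg(\beta)+(2N+3)B\kappa,\\
\sum_b\gamma^i(b|x)\widehat J^i(x,b)&\ge v^i[h](x)-(2N+3)B\kappa.
\end{align*}
By \eqref{eq:kappa}, $\reg(\beta)+(2N+3)B\kappa\le\rho$. This is \eqref{eq:C2}.
\end{IEEEproof}

\begin{claim}\label{cl:time}
The nodes supported by a given set, with witnesses, can be found in time $(LKB/\kappa)^{O(D)}$.
\end{claim}
\begin{IEEEproof}
There are at most $|\cZ|(K+2)^{|\cS|}(B/\kappa+1)^D$ nodes and $(K+2)^D$ prescriptions on the grid. Enumerate all pairs of a node and a prescription.

For a fixed pair and each relevant $z'$, list the successors that satisfy \eqref{eq:C1}. This test compares rational cross ratios with $\lambda^{2N+2}$. Each listed successor determines the rounded $z'$-term of \eqref{eq:J}. That term is a vector indexed by $(i,x,b)$, with at most $D$ coordinates.

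Condition \eqref{eq:C2} depends on the successors only through the sum of these vectors. Process the states $z'$ one at a time, keeping the set of attainable partial sums and one choice of successors for each. The coordinates of a partial sum are multiples of $\kappa/|\cZ|$ in $[0,B]$. Hence at most $(B|\cZ|/\kappa+1)^D$ sums are ever kept. At the end, test \eqref{eq:C2} for each complete sum. All numbers are rational, with length polynomial in $L$, $K$, $B$ and $1/\kappa$.
\end{IEEEproof}

Let $\beta$ be as in Claim~\ref{cl:comp}. Backward induction gives $\nu[z_{1:t}]\in\cE_t$ for all common histories. So $\nu[z_1]$ is a root, and its promise is within $\kappa$ of $V^\beta[z_1]$. With Claim~\ref{cl:sound}, this proves Theorem~\ref{thm:conv}.

Such a $\beta$ exists by Lemma~\ref{lem:ex}, so a root exists. Finally, $1/\kappa=O(NT^3/\eps)$ and $K=O(T\log(1/\theta)/\kappa)$ are polynomial in $L$, $1/\eps$ and $\log(1/\eta)$. Claims~\ref{cl:sound} and~\ref{cl:time}, with the count of nodes, now give Theorem~\ref{thm:main}.

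\section{Proofs of Theorems~\ref{thm:mix} and~\ref{thm:blocks}}\label{app:ih}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:mix}]
We verify (P1) and (P2). Let $P$ be a product of $m$ consecutive update matrices along a history. Its positive entries fill a rectangle $U\times U'$ and lie in $[\theta^m,1]$, and its row sums are at most $1$.

For $t\le m$, (P1) follows as before. For $t>m$, we have $\mu_t\propto\mu_{t-m}P$ for such a product $P$. Each positive entry of $\mu_{t-m}P$ is at least $\theta^m\mu_{t-m}(U)$, and the total mass is at most $\mu_{t-m}(U)$. This gives (P1) with $\ell=m$.

For (P2), apply the triangle inequality along the vectors $\mu_1M_1\cdots M_{t-1}$ and $\pi_nM_n\cdots M_{t-1}$, $n=1,\dots,t$. The error made at time $n$ passes through $t-n$ matrices. By Lemma~\ref{lem:hil}(a) and (d),
\[
d(\mu_t,\pi_t)\le\zeta\sum_{n=1}^t(1-\theta^m)^{\lfloor(t-n)/m\rfloor}\le m\theta^{-m}\zeta .
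\]

Claims~\ref{cl:sound}--\ref{cl:time} therefore hold with the same proofs. By Claim~\ref{cl:comp}, the set of all nodes $\nu[h]$ supports each of its elements. None of them is ever deleted, so $\nu[z_1]$ is a root. Existence, the equilibrium property and the converse follow as in Appendix~\ref{app:main}. The number of deletion rounds is at most the number of nodes. For $\eta=\eta_0$, both $K$ and $1/\kappa$ are at most $(LB/(q\eps))^{O(mN)}$, which gives the running time.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:blocks}]
At a common history $h$ that starts a block, compute $\mu[h]$ exactly. Consider the $T$-period game with the current public state, the prior $\mu[h]$ and the discount factor $\delta$.

This game satisfies (A1). To see this, extend a fully mixed CI profile for it to the whole game, keeping the earlier play. A private history of the block game is then a union of private histories of the whole game with the same $(h^c_t,x^i_t)$. All of these give the same law of $S_t$.

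During the block, play the profile that Theorem~\ref{thm:main} produces for this game with accuracy $\eps/2$, using the corresponding $\eta_0$ and a fixed rule to select the root. At any history in the block, the law of $S_t$ is the same as in the block game. So a deviation gains at most $\eps/2$ before the block ends. In the first $T-\tau$ periods, it gains at most $\delta^\tau B\le e^{-\tau/B}B\le\eps/2$ afterwards. This proves \eqref{eq:pbe}.

The floor $\eta_0/2$ and the step $\kappa$ are the same in all blocks. The positive entries of a belief at time $t$ are at least $(q(\eta_0/2)^N)^t$. The parameter $K$ of a block depends on its prior only through the least positive entry, so it is polynomial in $t,T,L$ and $1/\eps$. The same then holds for the bit lengths of the prescriptions and of the exact beliefs. At most $t$ applications of Theorem~\ref{thm:main} give the stated time.
\end{IEEEproof}

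\section{Proof of Theorem~\ref{thm:imp}}\label{app:imp}
We use rewards in $[-2,1]$. The map $R\mapsto(R+2)/3$ brings them into $[0,1]$ and divides all gains by $3$. Since $3/200<1/64$, it suffices to treat $\eps=\delta/64$ for the unnormalized rewards.

Fix disjoint recursively enumerable sets $I_1,I_2\subset\mathbb N$ that are recursively inseparable~\cite{Rog}. This means that no decidable set contains $I_1$ and is disjoint from $I_2$.

\subsection{Duels}
In a \emph{duel}, players 1 and 2 have no private information and their actions are public. They take turns as the mover, starting with player 1. The mover may \emph{concede}, \emph{claim}, or play a letter from a finite alphabet. The other player's action has no effect on states or rewards. The rules are as follows.
\begin{itemize}
\item Conceding or claiming ends the duel. After a letter, the duel continues with probability at least $1/4$, which may depend on the state. Once it has ended, all rewards are zero.
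\item The mover receives $0$ for conceding or for a letter. For claiming, it receives a state-dependent reward in $[-2,1]$.
\item The other player receives $1$ if the mover concedes, and $-2$ otherwise.
\end{itemize}
The \emph{position} of a running duel is the word $u$ of letters played so far. The action probabilities of the two players cancel from Bayes' formula. So in a consistent assessment their belief about the state depends only on $u$. Let $\chi(u)$ be the mover's expected reward from claiming.

Define \emph{won} and \emph{lost} positions as the smallest sets that obey two rules. A position $u$ is won if $\chi(u)\ge1/3$, or if some letter leads to a lost position. It is lost if $\chi(u)\le-1/3$ and every letter leads to a won position.

\begin{lemma}\label{lem:duel}
In every $(\delta/64)$-PBE of a duel, the mover concedes with probability at most $1/4$ at every history whose position is won. It concedes with probability at least $3/4$ at every history whose position is lost.
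\end{lemma}
\begin{IEEEproof}
We use induction on the definition. Let $p$ be the probability of conceding at the history considered, and recall that conceding is worth $0$.

Suppose the position is won. If $\chi\ge1/3$, claiming earns at least $\delta/16$. Otherwise the mover can play a letter that leads to a lost position, and concede at its next turn. By induction this earns at least
\[
\delta\cdot\tfrac14\cdot\big(\tfrac34-2\cdot\tfrac14\big)=\delta/16 .
\]
So the best-response value $\bar W$ is at least $\delta/16$. The equilibrium payoff is at most $(1-p)\bar W$. Hence $p\bar W\le\delta/64$, and $p\le1/4$.

Suppose the position is lost. Claiming earns at most $-1/3\le-\delta/8$. After any letter, if the duel continues, the opponent concedes with probability at most $1/4$. If the opponent does not concede, the player receives $-2$ and at most $1$ in total afterwards, because a positive reward ends the duel. Whatever the player does later, a letter therefore earns at most
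\[
\delta\cdot\tfrac14\cdot\big(\tfrac14-\tfrac34\big)=-\delta/8 .
\]
Comparison with conceding gives $(1-p)\delta/8\le\delta/64$, so $p\ge7/8$.
\end{IEEEproof}

\subsection{Proof of part (a)}
By Minsky's theorem~\cite{Min}, there is a two-counter machine with halting states $f_1,f_2$ which, started with counters $(2^n,0)$, halts in $f_j$ whenever $n\in I_j$. Its instructions are increments, zero tests, and decrements that are applied only to positive counters.

The hidden state consists of two independent static bits $b_1,b_2$, each equal to $1$ with probability $1/3$. To \emph{increment} counter $r$, the duel continues with probability $1$ if $b_r=1$ and with probability $1/4$ if $b_r=0$. To \emph{decrement} it, these two probabilities are exchanged. In all other steps the duel continues after a letter with probability $1$. Given that the duel is running, the odds of $b_r=1$ are $4^k/2$, where $k$ is the value of counter $r$. So the probability of $b_r=1$ is $1/3$ if $k=0$, and at least $2/3$ if $k\ge1$.

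The public state records the last action profile, whose turn it is, whether the duel has ended, a control state, and any announcement made in the preceding turn. The letters are $0$ and $1$, and they act as follows.
\begin{itemize}
\item Control begins in a loading state. There, letter $0$ increments counter 1, and letter $1$ passes control to the initial state of the machine.
\item At an increment or decrement instruction, either letter executes it.
\item At a test of counter $r$, letter $0$ announces that the counter is zero and letter $1$ announces that it is positive. Control follows the announced branch.
\item In a halting state, letters leave the control state unchanged.
\end{itemize}
Immediately after an announcement, a claim is a bet against it. The claim pays $2b_r-1$ after ``zero'' and $1-2b_r$ after ``positive''. Hence $\chi\ge1/3$ if the announcement was false, and $\chi\le-1/3$ if it was true. At any other time, a claim pays $1$ to player $j$ in the halting state $f_j$, and $-1$ in all other cases.

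Let $n\ge1$ belong to $I_j$, and let $u_n$ consist of $2^n$ zeros followed by a one. Call a position \emph{correct} if it extends $u_n$ and all its announcements are true. At a correct position, a claim by $j$'s opponent has $\chi\le-1/3$. We show that correct positions are won when $j$ moves and lost when the opponent moves. The proof is by induction on the number of machine steps that remain.

Suppose the control state is $f_j$. If $j$ moves and no announcement is recorded, then $\chi=1$ and the position is won. If the opponent moves, every letter leads to such a position, so the position is lost. If $j$ moves just after an announcement, every letter leads to a lost position, so the position is won.

Suppose the machine has not yet halted. Player $j$ has a letter that leads to a correct position with fewer steps remaining. Each letter of the opponent either does the same or makes a false announcement, after which $\chi\ge1/3$. This completes the induction.

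Player 2 moves at $u_n$. So $u_n$ is won for $n\in I_2$ and lost for $n\in I_1$. From $n$ we can write down a history with position $u_n$. Suppose the probability of conceding at that history could be computed to within $1/5$. By Lemma~\ref{lem:duel}, comparing the result with $1/2$ would separate $I_1$ from $I_2$, which is a contradiction.

\subsection{Proof of part (b)}
With independent Markov types there are no exogenous public signals, so we replace the counters by probabilistic automata. The next lemma combines Turakainen's embedding of weighted automata~\cite{Tur} with the gadget of~\cite{GO}.

\begin{lemma}\label{lem:pfa}
Let $I\subset\mathbb N$ be recursively enumerable. From $n$ one can compute a rational probabilistic automaton, whose alphabet and state set do not depend on $n$, with the following property. If $n\in I$, some word is accepted with probability at least $0.9$. If $n\notin I$, every word is accepted with probability at most $1/2$.
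\end{lemma}
\begin{IEEEproof}
By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat}, there is an integer polynomial $P$ such that $n\in I$ if and only if $P(n,y)=0$ for some $y\in\mathbb N^k$. The polynomial $F_n(y)=1-2P(n,y)^2$ equals $1$ at such points and is negative at all other points of $\mathbb N^k$.

Let $\cB$ be the set of monomials in $y$ of degree at most $2\deg P$. Let $\varphi(y)$ be the row vector of their values, and let $c_n\ne0$ be the coefficient vector of $F_n$. By the binomial theorem, $\varphi(y+e_l)=\varphi(y)G_l$ for nonnegative integer matrices $G_1,\dots,G_k$. Let $C$ be an integer that bounds their row sums.

The automaton has a register with values in $\cB\cup\{\mathrm{sink}\}$, which starts at the constant monomial. Letter $l\in\{1,\dots,k\}$ moves it according to $G_l/C$, and the missing probability goes to the absorbing sink. After a word $u$ with letter counts $y$, the law of the register on $\cB$ is $C^{-|u|}\varphi(y)$. A \emph{test} succeeds with probability $1/2+c_n(b)/(2\|c_n\|_\infty)$ at $b\in\cB$, and with probability $1/2$ at the sink. After $u$ it therefore succeeds with probability
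\[
p(u)=\frac12+\frac{C^{-|u|}F_n(y)}{2\|c_n\|_\infty}.
\]
Thus $p(u)>1/2$ for some $u$ if $n\in I$, and $p(u)<1/2$ for all $u$ otherwise.

The automaton also has a static sign, uniform on $\{+,-\}$, and a status. The status is active, waiting or absorbed, and is initially active. There are two further letters, $\#$ and $\diamond$, and each ends by resetting the register. Letter $\#$ performs a test. An active automaton then becomes waiting if its sign is $+$ and the test fails, or if its sign is $-$ and the test succeeds. Letter $\diamond$ turns active into absorbed and waiting into active. The accepting states are those with sign $+$ that are absorbed and those with sign $-$ that are not.

Let $\alpha_\pm$ be the probability of absorption given the sign. The acceptance probability is $(1+\alpha_+-\alpha_-)/2$. Split the input into rounds, each ended by $\diamond$. In a round whose tests follow the words $u_1,\dots,u_r$, an automaton that is not yet absorbed becomes absorbed with probability $\prod_jp(u_j)$ given $+$, and $\prod_j(1-p(u_j))$ given $-$. If $n\notin I$, it follows that $\alpha_+\le\alpha_-$ for every input.

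If $n\in I$, choose $u$ with $p=p(u)>1/2$, and repeat the round $(u\#)^r\diamond$ exactly $\lceil3p^{-r}\rceil$ times. Then $\alpha_+\ge1-e^{-3}$ and $\alpha_-\le4((1-p)/p)^r$. For large $r$ the acceptance probability exceeds $0.9$.
\end{IEEEproof}

Given $n$, construct these automata for $I_1$ and $I_2$. Adding unused variables gives them a common alphabet. Define a duel in which a letter played by player $j$ is fed to automaton $j$, and the duel always continues after a letter. A claim by player $j$ pays $1$ if automaton $j$ is in an accepting state, and $-2$ otherwise.

Players 1 and 2 have a single type each. Player 3 has a single action and zero rewards. Its type records the states of the two automata, whose turn it is, and whether the duel has ended. This is a game with independent Markov types, and its type and action sets do not depend on $n$.

Let $n\in I_j$, and let automaton $j$ accept the word $u$ with probability at least $0.9$. Since $n\notin I_{3-j}$, a claim by the opponent always has $\chi\le-1/2$. Once player $j$ has played exactly the letters of $u$, its claim has $\chi\ge0.7$. Consider the positions in which the letters of player $j$ form a prefix of $u$. By induction on the number of letters of $u$ that remain, these positions are won when $j$ moves and lost when the opponent moves.

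The initial position is therefore won for $n\in I_1$ and lost for $n\in I_2$. Suppose an algorithm as in part (b) existed. Apply it to this game, and compare player 1's probability of conceding with $1/2$. By Lemma~\ref{lem:duel}, this would separate $I_1$ from $I_2$, which is a contradiction.

\end{document}
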